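# Determining a buried fault from one measurement: uniqueness without the graph condition, and the exact obstruction for graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a buried fault and its slip from one measurement of the static displacement on a boundary patch. Aspri, Beretta and Mazzucato stated that uniqueness holds for Lipschitz graphs in a common frame, and left general geometries open. We show that their statement needs a hypothesis on the slip, and we then remove the graph condition. On every Lipschitz fault system, possibly folded, branched or disconnected, every slip outside an explicit meagre set is determined, together with its fault, among all fault systems. For graphs whose Laplacian is a measure, we classify all pairs with equal data and obtain a necessary and sufficient condition for uniqueness. Two counterexamples show that this classification fails for general Lipschitz graphs and for smooth surfaces that are not graphs.

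## 1. Setting

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $\Sigma$ be the closure of a nonempty open subset of $\partial\Omega$, and let $\Xi\subset\partial\Omega\setminus\Sigma$ be nonempty and relatively open. The subscript $\Sigma$ on a Sobolev space means zero trace on $\Sigma$.

The known elasticity tensor $\mathbb C\in L^\infty$ has the usual symmetries and is uniformly positive on symmetric matrices. We extend it outside $\Omega$ by a constant isotropic tensor. Write $e(v)$ for the symmetric gradient and
$$a_U(v,\phi)=\int_U\mathbb Ce(v):e(\phi).$$
A *solution* in an open set $U$ is a field $v\in H^1_{loc}(U)$ with $a_U(v,\phi)=0$ for all $\phi\in C_c^\infty(U)$. A *rigid motion* is a field $x\mapsto c+c'\times x$. We assume throughout:

> **(UC)** A solution in a connected open subset of $\mathbb R^3$ that vanishes on a nonempty open set vanishes identically.

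By Lemma 1 below, (UC) holds if $\Omega$ is partitioned into finitely many Lipschitz domains, on each of which $\mathbb C$ is either

- isotropic, with $\mu$ Lipschitz and $\lambda$ merely bounded, or
- anisotropic and real-analytic up to the boundary.

This includes all media considered in [1, Theorem 4.1].

**Faults.** A *chart* of a compact set $K\subset\Omega$ is a cylinder $Q=B'\times(-\ell,\ell)\Subset\Omega$, in some Cartesian frame, such that $K\cap Q$ is the graph of a Lipschitz function $\psi$ on the disc $B'$ with $\sup|\psi|<\ell$. Its two sides are denoted $Q^\pm$. Let $K_{\rm reg}$ be the set of points of $K$ that lie in a chart.

We call a nonempty compact set $K\subset\Omega$ a *fault* if $\Omega\setminus K$ is connected, $K_{\rm reg}$ is dense in $K$, and $\mathcal H^2(K\setminus K_{\rm reg})=0$. We use the standard fact that closed $\mathcal H^2$-null sets do not disconnect domains and are removable for $H^1$.

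**Slips.** A *slip* on $K$ is an element $g$ of
$$\mathcal G(K)=H^1_\Sigma(\Omega\setminus K)/H^1_\Sigma(\Omega).$$
It is determined by its jumps $g_Q=v^+-v^-$ in the charts, where $v$ is any representative. It has *full support* if $g_Q\not\equiv0$ for every chart.

By Korn's inequality and the Lax–Milgram theorem, $g$ has exactly one representative $u$ with
$$a_\Omega(u,\phi)=0\qquad\text{for all }\phi\in H^1_\Sigma(\Omega).\tag{1}$$
Here strains are computed off the fault. We call $u$ the *displacement* of $(K,g)$ and $u|_\Xi$ its *data*.

If $S$ is an open Lipschitz surface as in [1], then $K=\overline S$ is a fault, $\mathcal G(K)=H^{1/2}_{00}(S)$, and (1) is the transmission problem of [1].

## 2. Earlier results and new results

### 2.1 Earlier results

Uniqueness has been proved in the following cases.

- Volkov, Voisin and Ionescu [15] treat planar faults with tangential slip in a homogeneous half-space.
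- Aspri, Beretta, Mazzucato and de Hoop [2] treat piecewise linear graphs in a common frame, with tangential or normal slip.
- Diao, Liu and Meng [4, 5] treat polyhedral faults in homogeneous or piecewise homogeneous isotropic media, under conditions at the corners. They also allow traction jumps.

For scalar analogues, Volkov and Jiang [14] and Volkov [13] prove uniqueness under additional conditions, and give counterexamples when two cracks enclose a region.

The most general statement I know for curved elastic faults is [1, Theorem 4.1], restated in [3]. It asserts uniqueness for Lipschitz graphs in a common frame and arbitrary slips of full support. Remark 4.2 of [1] leaves open what happens without such a geometric condition.

**That statement is false as written.** The reason is the classical freedom to move the cut of a Volterra dislocation [16].

Let $S_1$ be a disc in $\{x_3=0\}$. Let $g_1$ be smooth, nonzero in $S_1$, zero on its edge, and equal to a constant $c$ on a smaller disc $P$. Take a small $\beta\in C_c^\infty(P)$ with $\beta\ge0$ and $\beta\not\equiv0$. Let $S_2$ be the graph of $\beta$ over $S_1$, and put $D=\{0<x_3<\beta\}$.

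The field $u_2=u_1-c\chi_D$ has the same strain as $u_1$, so it satisfies (1). It has no jump across the bottom of $D$ and has jump $c$ across the top. Hence it is the displacement of a smooth slip of full support on $S_2\neq S_1$, and it has the same data as $u_1$. The proof in [1] assumes that the rim of an enclosed region lies on the edges of the faults, which fails here.

Some slips must therefore be excluded from any uniqueness theorem for curved faults.

### 2.2 Uniqueness for arbitrary faults

**Definition.** A slip $g$ is *removable* on the side $Q^\pm$ of a chart $Q$ if there is $v\in H^1(Q^\pm)$ such that
$$v=g_Q\ \text{ on }K\cap Q,\qquad a_{Q^\pm}(v,\phi)=0\ \text{ for all }\phi\in C_c^\infty(Q).\tag{2}$$
That is, the one-sided Cauchy problem with displacement $g_Q$ and zero traction is solvable. The slip is *nowhere removable* if this happens on no side of any chart. It is *nowhere rigid* if no $g_Q$ is the restriction of a rigid motion.

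A nowhere removable slip is nowhere rigid, and a nowhere rigid slip has full support.

Call a compact set $K'\subset\Omega$ a *possible source set* for the data $u|_\Xi$ if $\Omega\setminus K'$ is connected and carries a solution $u'$ that is $H^1$ near $\Xi$, has zero traction on $\Xi$, and satisfies $u'|_\Xi=u|_\Xi$. Nothing is assumed about $u'$ near $K'$. This notion is in the spirit of the scattering support of [10].

**Theorem A.** *Let $K$ be any fault and let $g\in\mathcal G(K)$.*

1. *Every possible source set contains $K$ if and only if $g$ is nowhere removable.*
2. *Suppose $g$ is nowhere removable. If any fault $K'$ with any slip $g'$ of full support has the same data, then $K'=K$ and $g'=g$.*

Let $X$ be a Fréchet space continuously embedded in $\mathcal G(K)$. Call $X$ *localizable* if for every chart $Q$ there is $b\in X$ such that $b_Q\not\equiv0$ and $b_Q$ vanishes on a nonempty open subset of $K\cap Q$.

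The space $\mathcal G(K)$ is localizable. On a smooth surface with boundary, so are the spaces of $C^k$ slips ($1\le k\le\infty$) that vanish on the edge, and their subspaces of tangential slips.

**Theorem B.** *Let $K$ be any fault and let $X$ be localizable.*

1. *The nowhere removable slips form a dense $G_\delta$ subset of $X$. Its complement is a countable union of proper linear subspaces.*
2. *There is $b\in X$ such that, for every $g\in\mathcal G(K)$, the slip $g+\tau b$ is nowhere removable for all but countably many $\tau\in\mathbb R$.*
3. *Suppose that near each point of a dense open set $K_a\subset K_{\rm reg}$, the fault is analytic and $\mathbb C$ is analytic up to the fault from each side. Then $g$ is nowhere removable if and only if it is analytic on no nonempty open subset of $K_a$.*

### 2.3 All slips on graphs

Fix a $C^1$ diffeomorphism $\Phi$ of $\mathbb R^3$, which serves as a curvilinear frame. A *$\Phi$-graph* is a fault of the form
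$$K=\Phi(\{(y,f(y)):y\in A\}),$$
where $f:\mathbb R^2\to\mathbb R$ is Lipschitz and the compact set $A$ is the closure of its interior. We call it *tame* if $\Delta f$ is a locally finite signed measure. This covers $C^{1,1}$ functions, piecewise affine functions and differences of convex functions.

Consider two $\Phi$-graphs over the same set $A$ with $f_1=f_2$ on $\partial A$. Let $\omega_j$ be the components of $\{y\in A:f_1(y)\ne f_2(y)\}$. The *lens* $D_j$ is the open region between the two faults over $\omega_j$. There may be infinitely many lenses, and they may have cusps.

**Theorem C.** *Let $\partial\Omega$ be connected. Let $K_1,K_2$ be tame $\Phi$-graphs with slips $g_1,g_2$ of full support. Their data agree if and only if $A_1=A_2$, $f_1=f_2$ on $\partial A_1$, and*
$$u_1-u_2=\sum_j r_j\chi_{D_j}\quad\text{a.e., with nonzero rigid motions }r_j.\tag{3}$$
*Consequently, within this class:*

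1. *The data always determine the edge of the fault and the stress in all of $\Omega$.*
2. *The data determine $(K_1,g_1)$ if and only if $g_1$ is nowhere rigid.*
3. *If the data agree and both slips are tangential, then each $r_j$ is a rotation and $D_j$ is, up to a null set, a solid of revolution about its axis.*

The frame need not be known if the slopes are less than $1$. Indeed, the graph of an $L$-Lipschitz function on $\mathbb R^2$ is a Lipschitz graph in every direction at angle less than $\arctan(1/L)$ from its axis. So two $C^{1,1}$ or piecewise affine graphs in arbitrary Cartesian frames have a common frame whenever $L_1L_2<1$.

Neither tameness nor the graph condition can be dropped from Theorem C.

**Theorem D.** *Suppose $\mathbb C$ is continuous on some ball in $\Omega$; for example, it may be constant and isotropic. There are a flat disc $K_1$ with a nowhere rigid slip, and a fault $K_2\neq K_1$ with a slip of full support, that have the same data and different stress fields. One can arrange either of the following:*

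1. *$K_2$ is a $C^\infty$ embedded disc.*
2. *$K_2$ is a Lipschitz graph over $K_1$, and its slip is also nowhere rigid.*

Thus uniqueness for general geometries holds for generic slips, but can fail even for nowhere rigid ones. I do not know whether Theorem C extends to $C^{1,\alpha}$ graphs with $\alpha<1$.

## 3. Unique continuation

Continuation through the layers, and up to the faults from outside, follows the strategy of [1, 2].

**Lemma 1.** *The layered media described in Section 1 satisfy (UC).*

*Proof.* Let $\Omega_k$ be the layers, including $\Omega_0=\mathbb R^3\setminus\overline\Omega$. Each $\mathbb C|_{\Omega_k}$ extends to a tensor $\mathbb C_k$ with unique continuation near $\overline{\Omega_k}$. In the analytic case this holds because solutions are analytic. In the isotropic case it is the theorem of [11]: strong unique continuation holds if $\mu\in C^{0,1}$, $\lambda\in L^\infty$, and $\mu$, $\lambda+2\mu$ have positive lower bounds.

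Let $v$ be a solution in a connected open set $U$, and let $Z\ne\emptyset$ be the largest open set on which it vanishes. Suppose there is $p\in U\cap\partial Z$.

Each layer whose closure contains $p$ has connected intersection with some small neighbourhood of $p$. On that intersection, $v$ either vanishes identically (type 0) or vanishes on no open subset (type 1). Both types occur, because $p\in\partial Z$. In a small ball about $p$, let $E$ be the set of points that lie in the closures of layers of both types. It is nonempty because the ball is connected.

Choose $p'\in E$ lying in the fewest closures, and a small ball $B$ about $p'$ meeting no other closure. By minimality, each point of $E\cap B$ lies on the boundary of every layer that meets $B$. Since $E$ disconnects $B$, we have $\mathcal H^2(E\cap B)>0$. A Lipschitz open set has density $1/2$ at $\mathcal H^2$-almost every boundary point. Hence exactly two layers meet $B$, one of each type.

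Let $\Omega_l$ be the one of type 1. Then $v$ solves the equation with tensor $\mathbb C_l$ in $B$ and vanishes on an open subset. So $v=0$ in $B$, a contradiction. ∎

**Lemma 2.**

(a) *Suppose $v\in H^1(Q^+)$ satisfies the second condition in (2), and its trace equals a rigid motion $r$ on a nonempty open set $P\subset K\cap Q$. Then $v=r$ in $Q^+$. The same holds for $Q^-$.*

(b) *Let $K'$ be a possible source set for the data of $(K,g)$, with field $u'$. Then $u-u'$ vanishes on a component $G$ of $\Omega\setminus(K\cup K')$ whose closure meets $\Xi$.*

*Proof.* (a) The extension of $v-r$ by zero is a solution in $Q^+\cup P\cup Q^-$. Apply (UC).

(b) The field $u-u'$ has zero trace and zero traction on $\Xi$. Its extension by zero is therefore a solution in a small ball centred on $\Xi$. Apply (UC) in that ball, and then in the adjacent component. ∎

## 4. Proofs of Theorems A and B

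*Proof of Theorem A.* Suppose $g$ is nowhere removable. Let $K'$ be a possible source set, put $w=u-u'$, and take $G$ from Lemma 2(b). The open set
$$O=\Omega\setminus\big(K'\cup(K\setminus K_{\rm reg})\big)$$
is connected and contains $G$. We claim that $G=O$.

Otherwise there is $p\in O\cap\partial G$. Since $G$ is a component of $\Omega\setminus(K\cup K')$, we have $p\in K_{\rm reg}\setminus K'$. Choose a chart $Q\ni p$ with $\overline Q\cap K'=\emptyset$. The set $G$ meets one side of $Q$, say $Q^-$, and hence contains it. So $w=0$ on $Q^-$.

The field $u'$ is an $H^1$ solution in all of $Q$. Hence $w$ has jump $g_Q$, and (1) gives $a_Q(w,\phi)=0$ for all $\phi\in C_c^\infty(Q)$. Then $v=w|_{Q^+}$ satisfies (2), a contradiction.

Thus $G=O$. Since $G\cap K=\emptyset$, it follows that $K_{\rm reg}\subset K'$. Therefore $K\subset K'$, and $u=u'$ in $\Omega\setminus K'$.

In part 2, $K'$ is a possible source set, so $K\subset K'$ and $u=u'$ almost everywhere. If $K'\ne K$, some chart of $K'$ is disjoint from $K$. In that chart $u'=u$ has no jump, contradicting full support. So $K'=K$ and $g'=g$.

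It remains to prove the converse in part 1. Suppose (2) holds on $Q^+=\{x_3>\psi\}\cap Q$. Then $\tilde u=u-v\chi_{Q^+}$ is an $H^1$ solution in $Q$. Take a small nonzero $\beta\ge0$ in $C_c^\infty(B')$. Let $K'$ be obtained from $K$ by replacing the graph of $\psi$ with that of $\psi+\beta$. It is the image of $K$ under a homeomorphism of $\Omega$, so $\Omega\setminus K'$ is connected.

Put $u'=u-v\chi_{\{\psi<x_3<\psi+\beta\}}$. In $Q$, this field equals $\tilde u$ below the new graph and $u$ above it. Outside a compact subset of $Q$, it equals $u$. So $K'$ is a possible source set, and it does not contain $K$. ∎

*Proof of Theorem B.* For each $n$, cover $K_{\rm reg}$ by countably many charts of diameter less than $1/n$. This gives a countable family $(Q_j)$ such that every chart contains some $Q_j$.

Let $R_j^\pm\subset\mathcal G(K)$ be the linear space of slips removable on $Q_j^\pm$. Removability passes to smaller charts. So $g$ is nowhere removable exactly when it lies in no $R_j^\pm$.

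1. Let $R_{j,m}^\pm$ be the set of slips for which (2) has a solution with $\|v\|_{H^1(Q_j^\pm)}\le m$. This set is closed, by weak compactness and continuity of traces.

   Take $b\in X$ as in the definition of localizability for $Q_j$. If $b\in R_j^\pm$, then Lemma 2(a) gives $v=0$ and hence $b_{Q_j}=0$, which is false. So $X\cap R_j^\pm$ is a proper subspace of $X$, and each closed set $X\cap R_{j,m}^\pm$ has empty interior. Baire's theorem gives the claim.

2. Take any nowhere removable $b\in X$. For each $j$ and each sign, at most one $\tau$ satisfies $g+\tau b\in R_j^\pm$.

3. If $g$ is analytic on an open subset of $K_a$, the Cauchy–Kovalevskaya theorem solves (2) in a small chart. Conversely, if (2) is solvable in some chart, it is solvable in a small chart centred in $K_a$. The traction problem for a strongly convex tensor is an elliptic boundary value problem. Solutions of such problems with analytic coefficients, boundary and data are analytic up to the boundary [12, §§6.6–6.7]. So $g$ is analytic in that chart. ∎

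## 5. Proof of Theorem C

The lenses lie in a fixed compact subset of $\Omega$, so (3) implies equality of the data.

Conversely, assume the data agree. Put $w=u_1-u_2$, extended by zero outside $\Omega$. Since $\partial\Omega$ is connected, the component $G$ of Lemma 2(b) contains an inner collar of $\partial\Omega$. Hence $w=0$ on the unbounded component $G_\infty$ of $\mathbb R^3\setminus(K_1\cup K_2)$, and this component contains $\mathbb R^3\setminus\Omega$.

The stress $\sigma=\mathbb Ce(w)\in L^2$ therefore has compact support in $\Omega$. By (1),
$$\int_{\mathbb R^3}\sigma:\nabla\phi=0\qquad\text{for all }\phi\in H^1(\mathbb R^3).\tag{4}$$
Since both slips have full support,
$$w\text{ does not vanish a.e. in a neighbourhood of any point of }K_1\triangle K_2.\tag{5}$$
We use the coordinates $(y,s)=\Phi^{-1}(x)$ and put $h=f_2-f_1$.

**Step 1: the edges agree.** A point $(y,s)\notin K_1\cup K_2$ is joined to infinity by a vertical ray avoiding both faults, unless $y\in A_1\cap A_2$ and $s$ lies between $f_1(y)$ and $f_2(y)$. So $w=0$ over the open set $\mathbb R^2\setminus(A_1\cap A_2)$. By (5), $A_1=A_2=:A$.

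Suppose $y\in\partial A$ and $h(y)\neq0$. Over a small disc about $y$, the region between the graphs of $f_1$ and $f_2$ is connected, avoids both faults, and contains points over $\mathbb R^2\setminus A$. It therefore lies in $G_\infty$. So $w=0$ over that disc, contradicting (5).

Hence $h=0$ on $\partial A$, and $w=0$ almost everywhere outside the lenses.

**Step 2: a cutoff at the rim.** Fix a lens $D$, lying over $\omega$. By symmetry we may assume $h>0$ in $\omega$. Note that $h=0$ on $\partial\omega$. For $0<\varepsilon<1$ put $L=\log(1/\varepsilon)$ and
$$\eta_\varepsilon(y)=\min\{1,\;L^{-1}\log_+(h(y)/\varepsilon^2)\}\ \text{ in }\omega,\qquad \eta_\varepsilon=0\ \text{ elsewhere}.$$
This function is Lipschitz, has compact support in $\omega$, and tends to $1$ pointwise in $\omega$ as $\varepsilon\to0$. Almost everywhere, $h|\nabla\eta_\varepsilon|^2=L^{-1}\nabla h\cdot\nabla\eta_\varepsilon$. Tameness now gives
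$$\int_D|\nabla\eta_\varepsilon|^2dx\le C\int_\omega h|\nabla\eta_\varepsilon|^2dy=-\frac CL\int\eta_\varepsilon\,d(\Delta h)\le\frac{C\,|\Delta h|(\omega)}{L}\longrightarrow0.\tag{6}$$

**Step 3: $w$ is rigid in each lens.** We have $w\in H^1(D)$. Let $w_M$ be its componentwise truncation at $\pm M$.

Over compact subsets of $\omega$, the variables $(y,\,(s-f_1)/h)$ are bi-Lipschitz coordinates that flatten both faces of $D$. By reflection across the faces and a cutoff, $\eta_\varepsilon w_M$ extends to a field in $H^1(\mathbb R^3)$ supported over $\omega$. Over $\omega$, the stress $\sigma$ vanishes outside $D$. So (4) gives
$$\int_D\eta_\varepsilon\,\sigma:\nabla w_M+\int_D\sigma:(w_M\otimes\nabla\eta_\varepsilon)=0.$$
Let $\varepsilon\to0$ using (6), and then let $M\to\infty$. We obtain $a_D(w,w)=0$. Since $D$ is connected, $w$ is a rigid motion in $D$. It is nonzero by (5). This proves (3).

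**Step 4: the consequences.** Statement 1 is immediate from (3) and Step 1.

By (3), both slips equal $\pm r_j$ over $\omega_j$. If $g_1$ is nowhere rigid, there are therefore no lenses, so $K_1=K_2$ and $u_1=u_2$.

Conversely, suppose the upward jump of $u_1$ equals a rigid motion $r$ over a disc $P\subset A$. Full support gives $r\ne0$. Take a small nonzero $\beta\ge0$ in $C_c^\infty(P)$, and put $f_2=f_1+\beta$ and $u_2=u_1-r\chi_{\{f_1<s<f_2\}}$. As in Section 2.1, $u_2$ is the displacement of a slip on a different tame $\Phi$-graph, with the same data. This slip has full support because $r$ vanishes at most on a line. This proves statement 2.

Finally, suppose both slips are tangential. Then $r_j$ is divergence free and tangent to both faces of $D_j$. So $\int_{D_j}r_j\cdot\nabla(\eta_\varepsilon\varphi)=0$ for all $\varphi\in C_c^\infty(\mathbb R^3)$. By (6), $\operatorname{div}(r_j\chi_{D_j})=0$, so $\chi_{D_j}$ is invariant under the flow of $r_j$. This flow is a translation, a screw motion or a rotation. Since $D_j$ is bounded, it is a rotation. ∎

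## 6. Proof of Theorem D

Both constructions take place in a ball on which $\mathbb C$ is continuous. They use the following observation.

> **(∗)** Let $v_i\in H^1_\Sigma(\Omega\setminus K_i)$. Suppose that $w=v_1-v_2$ vanishes near $\partial\Omega$ and that $a_\Omega(w,\phi)=0$ for all $\phi\in H^1_\Sigma(\Omega)$. Then the displacements of the slips represented by $v_1$ and $v_2$ satisfy $u_1-u_2=w$. In particular, they have the same data.

Indeed, $u_1-u_2-w$ lies in $H^1_\Sigma(\Omega)$ and satisfies (1), so it is zero.

We also use this fact: if $b$ is nowhere rigid on a surface, then for any $g$ the field $g+\tau b$ is nowhere rigid there for all but countably many $\tau$. It follows as in Theorem B(2), using a countable base of patches.

### 6.1 Two smooth discs

Let $U$ be a smooth bounded convex domain whose boundary $\Gamma$ contains a flat closed disc $K_1$. Let $P$ be a smaller concentric open disc. Push $P$ smoothly into $U$, keeping $\Gamma\setminus P$ fixed. This gives a smooth dented domain $U'\subset U$ with $\partial U'\cap\Gamma=\Gamma\setminus P$.

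Choose a small open disc $P_0\subset\partial U'$ with $\overline{P_0}\subset U$, and put $K_2=\partial U'\setminus P_0$. Then $K_2$ is a smooth embedded disc, and $U\setminus K_2$ is connected through the hole $P_0$.

Let $M$ be a smooth vector field whose zero set is exactly $\overline{P_0}\cup(\mathbb R^3\setminus U)$. The functional $a_{U'}(M,\cdot)$ vanishes on rigid motions. So there is $z\in H^1(U)$ with
$$a_U(z,\phi)=-a_{U'}(M,\phi)\qquad\text{for all }\phi\in H^1(U).$$
Put $w=z\chi_U+M\chi_{U'}$. This field is a solution in the connected set $U\setminus K_2$ and is traction free on $\Gamma$. It jumps across $K_2\cap U$, so it is not a rigid motion in $U\setminus K_2$. Hence $e(w)\not\equiv0$. By Lemma 2(a) and (UC), its inner trace on $\Gamma\setminus\partial P$ is nowhere rigid.

Choose a smooth function $\varphi$ equal to $1$ near $\overline P$ and to $0$ near $\overline{\Gamma\setminus K_1}$. Choose a smooth field $b$ whose trace on $\Gamma$ vanishes outside the annulus $K_1\setminus P$ and is nowhere rigid inside it. Set
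$$v_1=(\varphi z+\tau b)\chi_U,\qquad v_2=v_1-w.$$
Then $v_i\in H^1_\Sigma(\Omega\setminus K_i)$, and (∗) applies.

Up to sign, the slip of $v_1$ on $P$ and the slip of $v_2$ on $\Gamma\setminus K_1$ are traces of $w$. The slip of $v_2$ on $K_2\cap U$ is $\pm M$. For a suitable $\tau$, both slips are nowhere rigid on the annulus. So the first slip is nowhere rigid and the second has full support. This proves part 1.

### 6.2 Two Lipschitz graphs

Estimate (6) says that no force passes through the rim of a tame lens. We now construct two lenses that exchange force through a fractal rim.

Write $x=(y,s)$. Let $F\subset\{s=0\}$ be a von Koch snowflake curve with interior $\omega^+$. Put $\omega^-=B'\setminus\overline{\omega^+}$, where $B'$ is an open disc containing $\overline{\omega^+}$. Let $d_\pm(y)=\operatorname{dist}(y,\mathbb R^2\setminus\omega^\pm)$. For $\varepsilon\in(0,1)$, to be fixed below, set
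$$D^+=\{0<s<d_+(y)\},\qquad D^-=\{-\varepsilon d_-(y)<s<0\}.$$

**Step 1: $D^\pm$ are uniform domains.** A domain is *uniform* if any two points $x_1,x_2$ can be joined by a curve of length at most $C|x_1-x_2|$, along which the distance to the boundary is at least $c$ times the length to the nearer endpoint. This property is preserved by bi-Lipschitz maps.

A bounded uniform domain has a bounded $H^1$ extension operator [9], so its embedding $H^1\subset L^2$ is compact. It also satisfies Korn's inequality $\|v\|_{H^1}\le C(\|e(v)\|_{L^2}+\|v\|_{L^2})$ [6].

The plane domains $\omega^\pm$ are uniform, being bounded by finitely many disjoint quasicircles. It suffices to show that $\{0<s<d(y)\}$ is uniform for $d=d_\pm$. In this set the distance to the boundary is comparable to $\min(s,d-s)$. Let $x_i=(y_i,s_i)$ be two of its points.

If $|x_1-x_2|<d(y_1)/2$, both points lie in the part of the set over the disc $B(y_1,d(y_1)/2)$. That part is bi-Lipschitz equivalent, with an absolute constant, to a round cylinder of diameter and height $d(y_1)$. This supplies the curve.

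Otherwise $d(y_i)\le3|x_1-x_2|$ for $i=1,2$. Move vertically from each $x_i$ to height $d(y_i)/2$. Join the resulting points by $(\gamma,d(\gamma)/2)$, where $\gamma$ is a uniform curve from $y_1$ to $y_2$. At arclength $\tau$ from the nearer end $y_i$ of $\gamma$, we have $d(\gamma)\ge c\tau$ and $d(y_i)\le d(\gamma)+\tau$. These inequalities give the required bounds.

**Step 2: traces on $F$, and gluing.** Let $\alpha=\log4/\log3$, $m=\mathcal H^\alpha|_F$ and $\delta(x)=\operatorname{dist}(x,F)$. Then $m(B(\xi,\rho))\asymp\rho^\alpha$ for $\xi\in F$ and bounded $\rho$.

Let $W\in H^1(\mathbb R^3)$. Its non-Lebesgue points form a set of Hausdorff dimension at most $1$ [7, §§4.7–4.8]. So its Lebesgue values define a trace $\operatorname{Tr}W$, $m$-almost everywhere on $F$. Since $D^\pm$ have positive lower density at each point of $F$, this trace is determined by $W|_{D^+}$, and also by $W|_{D^-}$. Thus $\operatorname{Tr}$ is defined on $H^1(D^\pm)$.

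Let $B$ be a ball of radius $\rho$ centred on $F$, and let $W_B$ be the mean of $W$ over $B$. At Lebesgue points $\xi\in B$ we have the standard estimate
$$|W(\xi)-W_B|\le C\int_B|\nabla W(x)|\,|x-\xi|^{-2}dx.\tag{7}$$
The regularity of $m$ gives
$$\int_F|x-\xi|^{-2}dm(\xi)\le C\delta(x)^{\alpha-2},\qquad |B\cap\{\delta<\tau\}|\le C\rho^\alpha\tau^{3-\alpha}.$$
Since $\frac94(2-\alpha)<3-\alpha$, we may average (7) in $\xi$ and apply Hölder's inequality with exponents $9/4$ and $9/5$. This yields
$$\frac1{m(B)}\int_B|\operatorname{Tr}W-W_B|\,dm\le C\rho\Big(\frac1{|B|}\int_B|\nabla W|^{9/5}\Big)^{5/9}.\tag{8}$$
In particular, $\operatorname{Tr}:H^1(D^\pm)\to L^1(m)$ is bounded.

Suppose now that $\operatorname{Tr}W=0$. For a Lebesgue point $x$ with $0<\delta(x)<1$, apply (7) and (8) to the ball of radius $2\delta(x)$ centred at a nearest point of $F$. This gives a pointwise Hardy inequality, as in [8]:
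$$|W(x)|\le C\delta(x)\big(\mathcal M(|\nabla W|^{9/5})(x)\big)^{5/9},$$
where $\mathcal M$ is the maximal operator. Since $9/5<2$, we conclude that $W/\delta\in L^2(\mathbb R^3)$.

We deduce the following gluing property.

> **(G)** If $v\in H^1(D^+)$ and $z\in H^1(D^-)$ have the same trace on $F$, then they are restrictions of a single field in $H^1(\mathbb R^3)$.

For $p=(y,s)\in D^+$ and $p'\in D^-$ we have $|p-p'|\ge d_+(y)\ge\delta(p)/\sqrt2$. Hence $\operatorname{dist}(x,D^+)+\operatorname{dist}(x,D^-)\ge\delta(x)/3$ for all $x$. The function
$$\kappa(x)=\frac{\operatorname{dist}(x,D^-)}{\operatorname{dist}(x,D^+)+\operatorname{dist}(x,D^-)}$$
therefore satisfies $|\nabla\kappa|\le C/\delta$ off $F$.

Let $\tilde v,\tilde z\in H^1(\mathbb R^3)$ be extensions of $v,z$. By the Hardy inequality, $\tilde z+\kappa(\tilde v-\tilde z)$ lies in $H^1(\mathbb R^3\setminus F)=H^1(\mathbb R^3)$. It equals $v$ on $D^+$ and $z$ on $D^-$, which proves (G).

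**Step 3: the energy of the lower lens.** For $v\in H^1(D^+)$ define
$$N(v)=\min\{a_{D^-}(z,z):z\in H^1(D^-),\ \operatorname{Tr}z=\operatorname{Tr}v\}.$$
A rigid motion that vanishes on $F$ is zero. By Korn's inequality and compactness, $a_{D^-}$ is therefore coercive on $\ker\operatorname{Tr}$. So the minimizer $Zv$ exists, is unique, and depends linearly and boundedly on $v$. The bilinear form of $N$ satisfies
$$N(v,v')=a_{D^-}(Zv,z')\qquad\text{whenever }\operatorname{Tr}z'=\operatorname{Tr}v'.\tag{9}$$

We claim that $N(v)\le C\varepsilon\|v\|_{H^1(D^+)}^2$, with $C$ independent of $\varepsilon$.

Extend $v$ to $\mathbb R^3$, and take its harmonic replacement in the cylinder $\omega^-\times(-R,R)$, where $R=2\max d_-$. The resulting field $W$ equals $v$ on $D^+$ and satisfies $\|\nabla W\|_{L^2}\le C\|v\|_{H^1(D^+)}$. For $x=(y,s)\in D^-$, subharmonicity gives
$$|\nabla W(x)|^2\le C\,d_-(y)^{-3}\int_{B(x,\,d_-(y)/2)}|\nabla W|^2.$$
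Fix a point $x'=(y',s')$. The points $x\in D^-$ whose ball contains $x'$ satisfy $d_-(y)\asymp d_-(y')$, and they form a set of volume at most $C\varepsilon\, d_-(y')^3$. Fubini's theorem gives $\int_{D^-}|\nabla W|^2\le C\varepsilon\|\nabla W\|_{L^2}^2$, which proves the claim.

Adding a rigid motion to $v$ does not change $N(v)$. By Korn's inequality on $D^+$, we can therefore fix $\varepsilon$ so small that
$$N(v)\le\tfrac14\,a_{D^+}(v,v)\qquad\text{for all }v\in H^1(D^+).\tag{10}$$

**Step 4: tuning the upper lens.** Choose a smooth function $\vartheta:[0,\infty)\to(0,1]$ that equals $1$ on $[0,1]$ and tends to $0$ at infinity. For $0<t\le T:=\max d_+$ put
$$\Psi_t(y,s)=\big(y,\ \vartheta(d_+(y)/t)\,s\big),\qquad D_t=\Psi_t(D^+).$$
The map $\Psi_t$ is bi-Lipschitz on bounded sets, so $D_t$ is uniform. It is the identity where $d_+\le t$, and in particular on $D^-$ and near $F$. Also $\Psi_T=\mathrm{id}$, and $|D_t|\to0$ as $t\to0$.

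On $H^1(D^+)$ define the quadratic forms
$$p_t(v)=a_{D_t}(v\circ\Psi_t^{-1},v\circ\Psi_t^{-1}),\qquad q_t=p_t-N.$$
They are norm-continuous in $t\in(0,T]$, because $\mathbb C$ is continuous and $t\mapsto\nabla\Psi_t$ is continuous in $L^\infty(D^+)$.

Let $\zeta=(1-d_+/t)_+$. Since $\operatorname{Tr}(\zeta v)=\operatorname{Tr}v$, inequality (10) gives
$$N(v)=N(\zeta v)\le\tfrac14a_{D^+}(\zeta v,\zeta v)\le\tfrac12p_t(v)+C_t\|v\|_{L^2}^2.$$
Korn's inequality on $D_t$ then yields $q_t(v)\ge c_t\|v\|_{H^1}^2-C_t\|v\|_{L^2}^2$. So $q_t$ has discrete eigenvalues $\lambda_1(t)\le\lambda_2(t)\le\cdots$ relative to $L^2(D^+)$. By the min–max principle they are continuous in $t$. They have three properties.

- For every $t$, the kernel of $q_t$ contains the six-dimensional space $\mathcal R_t=\{r\circ\Psi_t:r\text{ rigid}\}$.
- We have $\lambda_7(T)>0$, by (10).
- We have $\lambda_7(t)\le0$ for small $t$.

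To see the last property, test with the field $v=\Psi_t$. Then $p_t(v)\le C|D_t|\to0$. On the other hand, $N(v)=N(\mathrm{id})$ does not depend on $t$, and it is positive because no field $c+c'\times x$ equals $x$ on $F$. So for small $t$, $q_t\le0$ on the seven-dimensional space $\mathcal R_t\oplus\mathbb R\Psi_t$.

Let $t_*=\sup\{t:\lambda_7(t)\le0\}\in(0,T)$. For $t>t_*$, zero is an eigenvalue of multiplicity at least six and $\lambda_7(t)>0$. Hence $\lambda_1(t)=\dots=\lambda_6(t)=0$. By continuity, $\lambda_1(t_*)=\dots=\lambda_7(t_*)=0$.

Fix $t=t_*$, and choose $v\notin\mathcal R_t$ in the kernel of $q_t$. Glue $v$ and $Zv$ by (G), and compose with $\Psi_t^{-1}$. By (9), the resulting field $V\in H^1_{loc}(\mathbb R^3)$ satisfies
$$a_{D_t}(V,\phi)=a_{D^-}(V,\phi)\qquad\text{for all }\phi\in H^1_{loc}(\mathbb R^3).\tag{11}$$
It is not rigid on $D_t$. Taking $\phi=V$ shows that it is not rigid on $D^-$ either.

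**Step 5: the faults.** Let $A$ be a closed disc concentric with $B'$ and larger than it. Define the Lipschitz function
$$h=d_+\,\vartheta(d_+/t)-\varepsilon d_-.$$
Let $K_1=A\times\{0\}$, and let $K_2$ be the graph of $h$ over $A$.

We modify $V$ without changing it on $D_t\cup D^-$. First, multiply it by a cutoff supported in $\Omega\cap(\operatorname{int}A\times\mathbb R)$. Then add $\tau b$, where $b\in C_c^\infty(\Omega)$ vanishes unless $y$ lies in the annulus $A\setminus B'$, and has nowhere rigid trace on that annulus. For a suitable $\tau$, the trace of $V$ on the annulus is nowhere rigid.

Put $v_1=V\chi_{\{s>0\}}$ and $v_2=V\chi_{\{s>h\}}$. Then $v_i\in H^1_\Sigma(\Omega\setminus K_i)$ and
$$v_1-v_2=V(\chi_{D_t}-\chi_{D^-}).$$
By (11) and (∗), the two slips have the same data. Their stresses differ in $D_t$.

The slips are the traces of $V$ on $K_1$ and $K_2$. By (11), $V$ is a solution in each of the connected sets $D_t$ and $D^-$, and is traction free on their open faces. If its trace were rigid on a patch of a face, Lemma 2(a) and (UC) would make $V$ rigid in that lens, which is false.

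So both slips are nowhere rigid over $\omega^+$, over $\omega^-$ and over the annulus. The union of these sets is dense in $A$. This proves part 2. ∎
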